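\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Cosmological constant and the depth of extra dimensions\\
in nonfactorizable geometry of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the connection between a normalizable massless graviton and a
vanishing four-dimensional cosmological constant $\lambda$ to any space-time
dimension $D\ge5$ and to general bulk matter. The extra dimensions need have no
symmetry, and the sources inside a compact region are arbitrary. We prove that
normalizability forces $\lambda=0$ whenever the extra dimensions have infinite
volume and the bulk matter obeys the null energy condition and has finite mean
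stress. None of these hypotheses can be dropped. When the matter obeys the
strong energy condition on top of an anti-de Sitter vacuum of radius $1/k$, we
also prove that a positive $\lambda$ satisfies
$\sqrt{\lambda/(D-2)}\le 80\,k/\sinh kL$, where $L$ is the largest proper
distance from the sources. Only the number $80$ in this bound can be improved.
For every $\lambda\ge0$ the zero mode falls off at least at the Randall-Sundrum
rate.
\end{abstract}

\maketitle

\section{Introduction}

A theory with extra dimensions contains four-dimensional Einstein gravity when
it has a massless graviton of finite norm. In Kaluza-Klein theory the norm is
finite because the extra dimensions are compact. Randall and Sundrum (RS)
\cite{rs} showed that warping can do the same job. For the metric
\begin{equation}
ds^2=W^2(y)\,g^{(4)}_{\mu\nu}dx^\mu dx^\nu+dy^2,
\label{five}
\end{equation}
with $g^{(4)}$ flat and $W=e^{-k|y|}$, the norm $\int W^2dy$ converges although
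the fifth dimension is infinitely long.

Padmanabhan and Shankaranarayanan \cite{ps} allowed $g^{(4)}$ to be curved, with
cosmological constant $\lambda$. They solved the five-dimensional vacuum
equations and found that the zero mode is normalizable on the whole $y$ axis only
for $\lambda=0$. For $\lambda<0$ the mode is indeed lost, and a light massive
graviton takes its place \cite{kr}. For $\lambda>0$ the conclusion needs a
qualification. The warp factor then has a zero, which is a horizon, at a finite
distance $L$ from the brane, and the mode is normalizable between the brane and
the horizon \cite{gs,kr}. With $W=1$ on the brane,
\begin{equation}
\sqrt{\frac{\lambda}{3}}=\frac{k}{\sinh kL}.
\label{rsrel}
\end{equation}
The result of Ref.~\cite{ps} is therefore best read as a relation between
$\lambda$ and the extent of the extra dimension. If gravity is localized, an
infinite extent requires $\lambda=0$, and a large extent requires $\lambda$ to be
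exponentially small.

The graviton itself is now understood in much greater generality. Its wave
equation is known for any number of extra dimensions and is independent of the
matter content \cite{cehs,be}. De Luca, De Ponti, Mondino and Tomasiello
\cite{harm} proved that the familiar zero mode is the only candidate for a
massless graviton, even on singular and non-compact spaces. They also bounded the
massive spectrum by means of an energy condition \cite{thermo}.

Less is known about the restriction on $\lambda$. In five dimensions the field
equations are ordinary differential equations, and the tension between a curved
brane, regularity, the null energy condition and a finite Planck mass has been
worked out for bulk fluids \cite{ack}. In higher dimensions there is the no-go
theorem of Gibbons and of Maldacena and N\'u\~nez \cite{gib,mn}. It excludes
$\lambda>0$ by imposing the strong energy condition everywhere, and so it does
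not apply to the RS brane, which violates that condition. Its recent extension to
branes of higher codimension \cite{np} assumes a compact internal space and
explicitly leaves out bulks of infinite volume.

It is then natural to ask whether the conclusion of Ref.~\cite{ps}, and the
relation (\ref{rsrel}) behind it, are peculiar to one extra dimension. Do they
survive when there are several extra dimensions without any symmetry, filled with
matter, so that the field equations cannot be solved?

We show here that they do. The vanishing of $\lambda$ follows from the null
energy condition and a finite mean stress, provided that ``infinite'' refers to
the volume of the extra dimensions. Under the strong energy condition in the
bulk, Eq.~(\ref{rsrel}) survives as an upper bound with the same dependence on
$k$ and $L$. No assumption is made about the branes themselves.

Section~\ref{sec:gen} sets up the general geometry and proves that $\lambda$
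vanishes. Section~\ref{sec:sec} specializes to the strong energy condition,
derives the quantitative bounds and compares them with exact solutions.
Section~\ref{sec:con} discusses the results and their relation to earlier
methods. Two technical steps are carried out in the appendices.

\section{Generalization to arbitrary codimension and bulk matter}
\label{sec:gen}

We consider space-times of dimension $D=4+n$, $n\ge1$, with signature
$(-+\dots+)$ and metric
\begin{equation}
ds^2=W^2(y)\,g^{(4)}_{\mu\nu}(x)dx^\mu dx^\nu+g_{ij}(y)dy^idy^j,
\qquad R^{(4)}_{\mu\nu}=\lambda\,g^{(4)}_{\mu\nu}.
\label{metric}
\end{equation}
Thus $g^{(4)}$ is any Einstein metric, for instance Schwarzschild-de Sitter. We
write
\[
A=\ln W,\qquad N=D-2=n+2,\qquad a_+=\max(a,0).
\]
The symbols $\nabla$, $\Delta=\nabla^i\nabla_i$ and $\Ric$, and integrals over
the extra dimensions, refer to $g_{ij}$.

We enclose the branes and all other localized sources by a compact, non-empty,
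smooth hypersurface $\Sigma$, which may have several components, and discard what
is inside. The \emph{bulk} $Y$ is a connected component of the remainder. It is a
smooth manifold whose boundary we again call $\Sigma$, and $W$ is smooth and
positive on it. We fix the four-dimensional unit of length by
\begin{equation}
\max_\Sigma W=1.
\end{equation}
Let $r(y)$ be the proper distance from $\Sigma$. We call $L=\sup_Y r$ the
\emph{depth} of the bulk.

Throughout, we allow the bulk to end at a finite distance only where $W$ vanishes
at least linearly, as it does at a horizon. Precisely, we assume:
\begin{quote}
(G) Closed bounded subsets of the metric completion $\bar Y$ are compact and have
finite volume. The function $W$, extended by zero to $\bar Y\setminus Y$, is
Lipschitz on bounded sets.
\end{quote}
[This is automatic if $Y$ is complete.] A curve with arc length $t$ has a proper
length $\int dt$, an \emph{optical} length $\int dt/W$ and an \emph{affine}
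length $\int W\,dt$. In a bounded set, (G) gives $|dA/dt|\le{\rm const}/W$. Hence
curves in a bounded set which start in a compact subset of $Y$ and have bounded
optical length stay in a compact subset of $Y$. This guarantees the existence of
the shortest optical curves used below.

The Ricci tensor of (\ref{metric}) has the components
$R^\mu{}_\nu=-q\,\delta^\mu_\nu$ and
$R_{ij}=\Ric_{ij}-4(\nabla_i\nabla_jA+\nabla_iA\nabla_jA)$, where $q(y)$ is given
by
\begin{equation}
\Delta A+4|\nabla A|^2=q+\lambda W^{-2}.
\label{warp}
\end{equation}
By Einstein's equations $q$ is a linear combination of the bulk energy density
and pressures. In the RS bulk $q=4k^2$. The null energy condition,
$R_{ab}X^aX^b\ge0$ for null $X^a$, becomes
\begin{equation}
\Ric\ \ge\ 4\,(\nabla^2A+dA\otimes dA)-q\,g .
\label{nec}
\end{equation}

A transverse traceless perturbation $h_{\mu\nu}=W^2\xi(y)\,e_{\mu\nu}(x)$ of mass
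$m$ obeys $-\dv(W^4\nabla\xi)=m^2W^2\xi$ and has norm $\int W^2\xi^2$
\cite{cehs,be}. The zero mode is $\xi=1$, which is the wave function $W^2$ of
Ref.~\cite{ps}. Its normalizability in the bulk means
\begin{equation}
\cP\equiv\int_Y W^2<\infty ,
\label{norm}
\end{equation}
and this is the only property of the graviton that we use. We say that the bulk
has \emph{finite mean stress} if $\int_Yq_+W^2<\infty$. Given (\ref{norm}), this
holds whenever the bulk stress tensor is bounded.

\subsection{Negative $\lambda$}

This sign is settled by a non-compact version of a brane world sum rule
\cite{gkl,lmw}. For $\lambda<0$, Eq.~(\ref{warp}) reads
$|\lambda|=qW^2-\dv(W\nabla W)-2|\nabla W|^2$. Multiply by $\phi^2$, where $\phi$
is Lipschitz, has compact support and equals one on $\Sigma$. Integrating by
parts and completing the square gives
\[
|\lambda|\int_Y\phi^2\le\int_Yq_+W^2\phi^2+\frac12\int_YW^2|\nabla\phi|^2
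+\int_\Sigma W\partial_\nu W ,
\]
where the unit normal $\nu$ points into the bulk. Take
$\phi=(1-r/R)_+\min\{1,(W/\epsilon-1)_+\}$. The gradient of the second factor,
multiplied by $W$, is bounded uniformly in $\epsilon$ for $r<R$. It is supported
where $\epsilon\le W\le2\epsilon$, and by (G) the volume of this part of
$\{r<R\}$ tends to zero with $\epsilon$. In that limit $\int W^2|\nabla\phi|^2$
is therefore at most $\cP/R^2$. Letting $R\to\infty$ and using (\ref{norm}), we
obtain
\begin{equation}
|\lambda|\,\Vol(Y)\le\int_Yq_+W^2+\int_\Sigma W\partial_\nu W
\qquad(\lambda<0).
\label{neg}
\end{equation}

\subsection{An inequality along extremal curves}

For $\lambda>0$ the term $|\nabla W|^2$ has the wrong sign for this argument, and
we work along curves instead. Let $f(w)$ be a positive function on an open
interval, such that
\[
\theta=\frac{d\ln f}{dw}
\]
is non-increasing and locally Lipschitz. Along a curve $\gamma$ with arc length
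$t\in[0,T]$, define $U(t)$ by
\begin{equation}
U'=f(w),\qquad w=U-A(\gamma(t)),
\label{ode}
\end{equation}
with a given initial value. A prime always denotes $d/dt$. We call a curve in
$Y\setminus\Sigma$ \emph{extremal} if it minimizes the final value of $U$ among
nearby curves with the same end points and the same initial value. Put
\[
p=A',\qquad \mu=\exp\Big(-\int_0^t\theta f\,dt\Big),\qquad J=f\mu .
\]
We show in Appendix~\ref{app:var} that, under (\ref{nec}), an extremal curve is
$C^2$ and satisfies
\begin{equation}
\int_0^TJ\psi^2\Big[(\theta-1)(q-p'-p^2)+\theta\lambda W^{-2}\Big]dt
\ \le\ N\int_0^TJ\psi'^2\,dt
\label{master}
\end{equation}
for every Lipschitz function $\psi$ that vanishes at both ends.

In this section we need only $f=e^w$. Then $e^{-U}$ decreases by the optical
length, so a shortest optical curve is extremal. [We take $U(0)$ negative enough
for $U$ to stay finite.] Here $\theta=1$ and $J\propto1/W$. Let $\lambda>0$ and
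choose $\psi=\varphi^{3/2}$ with $\varphi=\sin(\pi t/T)$. Then (\ref{master}) and
H\"older's inequality give
\[
\lambda\int\frac{\varphi^3}{W^3}\le\frac{9N}{4}\int\frac{\varphi}{W}\varphi'^2
\le\frac{9N\pi^2}{4T^2}\Big(\int\frac{\varphi^3}{W^3}\Big)^{1/3}
\Big(\int\varphi^3\Big)^{2/3}.
\]
Denote the average with weight $\varphi^3$ by $\langle\cdot\rangle$. Jensen's
inequality now gives $\langle W\rangle\ge\langle W^{-3}\rangle^{-1/3}\ge2HT/3\pi$,
where
\[
H\equiv\sqrt{\lambda/N}.
\]
Since $\int\varphi^3dt=4T/3\pi$, a shortest optical curve of proper length $T$ in
$Y\setminus\Sigma$ obeys
\begin{equation}
\max_\gamma W\ge\frac{2}{3\pi}HT,\qquad
\int_\gamma W\,dt\ge\frac{8}{9\pi^2}HT^2 .
\label{myers}
\end{equation}

\subsection{Positive $\lambda$}
\label{sub:pos}

By (\ref{myers}), long shortest optical curves have large affine length when
$\lambda>0$. We now show that normalizability forbids this. In this subsection we
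assume (\ref{nec}), (\ref{norm}), $\lambda\ge0$ and $L=\infty$.

Fix $\delta>0$ so small that the points within optical distance $7\delta$ of
$\Sigma$ form a compact set $C$, and let $0<W_-\le W\le W_+$ on $C$. Choose a
smooth function $\tilde r$ with $|\tilde r-r|<1$ and a regular value
$R>\max_C\tilde r$. Let $s$ be the optical distance from the hypersurface
$S=\{\tilde r=R\}$. On a shortest optical curve from $\Sigma$ to $S$, take the
point at optical distance $3\delta$ from $\Sigma$. Let $s_0$ be the value of $s$
there, and let $B$ be the closed optical ball of radius $\delta$ around it. By
compactness, $\int_BW^2\ge v_0>0$ with $v_0$ independent of $R$.

We have $|s-s_0|\le\delta$ on $B$, while $s\ge s_0+3\delta$ on $\Sigma$. Hence
the shortest optical curves from $B$ to $S$ avoid $\Sigma$, and they are optical
geodesics normal to $S$. Let $S'\subset S$ be the compact set of their feet.
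Follow the normal geodesic from $\sigma\in S'$ for as long as it minimizes the
distance to $S$, but not beyond $s_0+\delta$. It ends at some
$s=s_\sigma\ge s_0-\delta$. Write the measure $W^2\sqrt g\,d^ny$ in these normal
coordinates as $\rho\,ds\,d\sigma$, and put $s_1=s_0-2\delta$. The geodesics
cover $B$, and before their ends they are disjoint and have $\rho>0$. Therefore
\begin{equation}
v_0\le\int_{S'}d\sigma\int_{s_0-\delta}^{s_\sigma}\rho\,ds,\qquad
\cP\ge\int_{S'}d\sigma\int_0^{s_1}\rho\,ds .
\label{cover}
\end{equation}
The part of each geodesic with $s\ge s_1$ lies within optical distance $3\delta$
of $B$, and hence in $C$.

On each geodesic introduce the affine parameter by $d\ell=-W^2ds$, with $\ell=0$
at $s=s_1$ and $\ell=\ell_\sigma$ on $S$. A dot denotes $d/d\ell$. The expansion
$\Theta=\dot\rho/\rho$ obeys the Raychaudhuri inequalities
\begin{equation}
\dot\Theta\le-\Theta^2/N,\qquad\dot\Theta\le-3\dot A^2 ,
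\label{ray}
\end{equation}
which are derived at the end of Appendix~\ref{app:var}. The first says that
$\rho^{1/N}$ is concave. As $\rho$ is positive at least on
$(-\delta W_-^2,\ell_\sigma]$, it follows that
\begin{equation}
\Theta(0)\le\frac{N}{\delta W_-^2},\qquad
\Theta(\ell)\ge-\frac{N}{\ell_\sigma-\ell}.
\label{theta}
\end{equation}

Let $\ell_*=\inf_{S'}\ell_\sigma$, and suppose that $\ell_*\ge3\delta W_+^2$. The
part with $s\ge s_1$ has affine length at most $3\delta W_+^2$, so concavity
gives $\rho\le2^N\rho_0$ on it, where $\rho_0=\rho|_{\ell=0}$. The first
inequality in (\ref{cover}) then yields
\begin{equation}
\int_{S'}\rho_0\,d\sigma\ge\frac{v_0}{2^{N+1}\delta}.
\label{area}
\end{equation}
Next consider $0\le\ell\le\ell_\sigma/2$ and put $\Pi=\Theta+3N/\ell_\sigma$. By
(\ref{theta}), $\Pi\ge N/\ell_\sigma$ on this range and
$\Pi(0)\le2N/(\delta W_-^2)$. The second inequality in (\ref{ray}) gives
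$2\dot A\le\Pi+\dot A^2/\Pi\le\Pi-\dot\Pi/(3\Pi)$. Hence
\[
\frac{d}{d\ell}\ln\frac{\rho}{W^2}=\Theta-2\dot A
\ge-\frac{3N}{\ell_\sigma}+\frac13\frac{d}{d\ell}\ln\Pi ,
\qquad\text{and so}\qquad
\frac{\rho}{W^2}\ge\frac{\rho_0}{W_+^2}\,e^{-3N/2}
\Big(\frac{\delta W_-^2}{2\ell_\sigma}\Big)^{1/3}.
\]
Insert this in the second inequality in (\ref{cover}), using
$\rho\,|ds|=\rho W^{-2}d\ell$ and (\ref{area}). The result is
$\cP\ge c\,\ell_*^{2/3}$, with $c>0$ independent of $R$.

Thus $\ell_*$ is bounded independently of $R$. There is a constant $\ell_0$ such
that, for every $R$ as above, some shortest optical curve runs from a point of
$C$ to $S$, avoids $\Sigma$, and has
\begin{equation}
\int W\,dt\le\ell_0,\qquad\int\frac{dt}{W}=s_1,\qquad T\ge R-{\rm const}.
\label{short}
\end{equation}
If $\lambda>0$, this contradicts (\ref{myers}) for large $R$. By (G), infinite
volume implies infinite depth. Together with Eq.~(\ref{neg}), we have our first
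result:

\begin{quote}
\emph{Let the graviton zero mode be normalizable. If $\lambda>0$ and the bulk
obeys the null energy condition, its depth is finite. If $\lambda<0$ and the bulk
has finite mean stress, its volume is finite. Consequently, a bulk of infinite
volume which obeys the null energy condition and has finite mean stress has
$\lambda=0$.}
\end{quote}

Each hypothesis is needed. The anti-de Sitter brane of Ref.~\cite{kr} satisfies
all of them except normalizability. The metric (\ref{five}) with $W=e^{-ky}$,
$y\ge0$, and arbitrary $\lambda$ has infinite volume, a normalizable mode and
$q=4k^2-\lambda e^{2ky}$. For $\lambda>0$ it violates only the null energy
condition, and for $\lambda<0$ it violates only the finiteness of the mean
stress. Finally, for $n\ge2$ take $W=1$ and the hyperbolic cusp
$g=dr^2+e^{-2\kappa r}g_{\rm torus}$, with
$\lambda=-(n-1)\kappa^2=-(D-1)k^2$. This is a vacuum solution with a normalizable
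mode, infinite depth and finite volume, and it saturates (\ref{neg}). So in six
or more dimensions an infinitely \emph{long} bulk does not exclude $\lambda<0$.

\section{Special case: bulk matter obeying the strong energy condition}
\label{sec:sec}

We now make the result quantitative. Let the bulk have a cosmological constant
$\Lambda=-\frac12(D-1)(D-2)k^2$ with $k\ge0$, and let the remaining bulk matter
obey the strong energy condition. Then $R_{ab}X^aX^b\ge(D-1)k^2$ for all unit
timelike $X^a$. For the metric (\ref{metric}) this is equivalent to (\ref{nec})
together with
\begin{equation}
q\ge(N+1)k^2 .
\label{sec}
\end{equation}
[Minimally coupled scalars with non-positive potential and form field strengths
of rank less than $D$ are of this kind.] No upper bound on $q$ is imposed. In
this section we assume (\ref{nec}), (\ref{norm}), (\ref{sec}) and $\lambda\ge0$,
with $\lambda$ and $k$ not both zero.

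\subsection{The warp factor is largest at the sources}

We first show that normalizability implies
\begin{equation}
W\le1\quad\text{on }Y .
\label{max}
\end{equation}
By (\ref{warp}), $\dv(W^3\nabla W)=qW^4+\lambda W^2>0$, so $W$ has no interior
maximum. If $L<\infty$, then $\bar Y$ is compact and (\ref{max}) follows.

If $L=\infty$, then $\lambda=0$ by our first result, and so $k>0$. The
Cauchy-Schwarz inequality applied to (\ref{short}) gives $s_1\ge T^2/\ell_0$,
which tends to infinity with $R$. Let $\bar r$ be the optical distance from
$\Sigma$. The sets $\{\bar r\le a\}$ are therefore bounded, and hence compact by
(G). Put $\eta=(1-\bar r/a)_+$ and $\zeta=(W-1)_+$, so that
$|\nabla\eta|\le1/(aW)$ and $\zeta=0$ on $\Sigma$. Multiply
$\dv(W^3\nabla W)=qW^4$ by $\zeta\eta^3$, integrate by parts and complete the
square:
\[
(N+1)k^2\int W^4\zeta\eta^3\le\frac94\int W^3\zeta^2\eta|\nabla\eta|^2
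\le\frac{9}{4a^2}\int W^2\zeta\eta
\le\frac{9}{4a^2}\Big(\int W^4\zeta\eta^3+\cP\Big).
\]
The last step treats the regions $W\eta\ge1$ and $W\eta<1$ separately. Letting
$a\to\infty$ gives $\zeta=0$, which is (\ref{max}).

\subsection{Fall-off of the zero mode}

Let $k>0$, and use units in which $k=1$. We apply (\ref{master}) with
\begin{equation}
f=2\omega,\qquad
\omega(w)=\begin{cases}w,&0<w\le1,\\ e^{w-1},&w\ge1,\end{cases}
\qquad\text{so that}\quad\theta=\max(1,1/w).
\label{f}
\end{equation}
The reason for this choice is as follows. Since $\theta\ge1$, a large $q$ can
only strengthen (\ref{master}). Moreover, in the RS bulk Eq.~(\ref{ode}) has the
steady solution $w=1/2$, $\theta=2$, on which (\ref{master}) is asymptotically
saturated.

Fix $y_0\in Y$, a radius $0<a<r(y_0)$ and a number $u_1>0$.
Appendix~\ref{app:ex} constructs an extremal curve starting at $y_0$ with
\begin{equation}
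w>0\ \text{ throughout},\qquad T\ge a,\qquad U(0)>A(y_0),\qquad U(T)=u_1 .
\label{exist}
\end{equation}
We shall prove that along it
\begin{equation}
U(T)-U(0)\ge T-\tfrac52 .
\label{gain}
\end{equation}
Let $\cO$ be the set of $t$ at which $w<1$. Outside $\cO$ we have $U'\ge2$, and
on $\cO$ we have $U'=2w>0$. Hence (\ref{gain}) is immediate if $\cO$ has measure
at most one. Otherwise, choose $t_1$ such that $\cO\cap[t_1,T]$ has measure one.

Put $\psi=\chi/\sqrt\mu$ and $v=(1-w)_+$, and note that $(\theta-1)\omega=v$.
With (\ref{sec}) and $\lambda\ge0$, Eq.~(\ref{master}) becomes
\begin{equation}
0\le\int_0^T\Big[N\omega\,(\chi'+\theta\omega\chi)^2
+\chi^2v\,(p'+p^2-N-1)\Big]dt .
\label{chi}
\end{equation}
We define the test function by $\chi(0)=0$ and
\begin{equation}
\chi'=\begin{cases}G&\text{on }\cO,\\-\omega\chi&\text{outside }\cO,\end{cases}
\qquad
G=\begin{cases}2(1-\chi),&t<t_1,\\-1,&t>t_1,\end{cases}
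\end{equation}
up to the first time $t_2\ge t_1$ at which $\chi=0$. After $t_2$ we set $\chi=0$.
These are linear equations with bounded coefficients, so $\chi$ is Lipschitz. We
have $0\le\chi\le1$, and therefore $t_2\le T$.

The integrand of (\ref{chi}) vanishes outside $\cO$. On $\cO$ we have
$\theta\omega=1$, $v+w=1$ and $p=v'+2w$. Integrating by parts and using
$2p-p^2\le1$,
\[
\int\chi^2v\,(p'+p^2)
=\int_\cO\big[\chi^2w\,(2p-p^2)-2\chi\chi'vp\big]
\le\int_\cO\big[\chi^2w-4vw\chi G-\chi G\,(v^2)'\big].
\]
We integrate the last term by parts once more, separately on $[0,t_1]$ and
$[t_1,t_2]$. The only boundary term is at $t_1$, and it equals
$-\chi v^2(3-2\chi)\le0$. Thus
\begin{equation}
0\le\int_{\cO\cap[0,t_2]}I\,dt,\qquad
I=Nw(G+\chi)^2+w\chi^2-(N+1)v\chi^2-4vw\chi G+v^2G\,\frac{d(\chi G)}{d\chi}.
\label{I}
\end{equation}
The gradient of the warp factor no longer appears.

Consider first $t<t_1$, and put $b=\frac32\chi-\frac14\chi^2$. In $I$ we use
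$\chi^2\le(2-\chi)^2$ in the second term and drop the fourth. The fifth is
$4v^2(1-\chi)(1-2\chi)\le2(N+1)v(1-\chi)^2$. On $\cO$ this gives
\[
\frac{I}{N+1}\le w(2-\chi)^2+v\big[2(1-\chi)^2-\chi^2\big]
=(2-\chi)^2-2v=U'-1+b' .
\]
Outside $\cO$ the last expression is non-negative, because
$U'-1+b'=2\omega-1-\frac12\omega\chi(3-\chi)\ge\omega-1\ge0$.

Consider next $t_1<t<t_2$. Since $N+1\ge4$, we have $4w\chi-(N+1)\chi^2\le w$.
Hence $I\le(N+1)w+v$ on $\cO$, and
\[
\frac{I}{N+1}\le w+\frac14\le U'-1+\frac54 .
\]
The right side is also non-negative on the part of $\cO$ beyond $t_2$, and
$U'-1\ge0$ outside $\cO$. Adding all these contributions, (\ref{I}) gives
\[
0\le U(T)-U(0)-T+b(t_1)+\tfrac54 .
\]
As $b\le5/4$, this proves (\ref{gain}).

Combining (\ref{exist}) and (\ref{gain}), we get $A(y_0)\le u_1-a+5/2$. We now
let $u_1\to0$ and $a\to r(y_0)$, and restore $k$:
\begin{equation}
W(y)\le e^{5/2}\,e^{-k\,r(y)}\quad\text{for all }y\in Y .
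\label{decay}
\end{equation}

\subsection{The bound on $\lambda$}

Let $\lambda>0$ and $0<a<r(y)$. A shortest optical curve from $y$ to the sphere
of proper radius $a$ around $y$ has $T\ge a$. By (\ref{myers}) it contains a point
$y_1$ with
\[
W(y_1)\ge\frac{2}{3\pi}Ha,\qquad r(y_1)\ge r(y)-a .
\]
With (\ref{max}) this gives $H\le3\pi/(2L)$ for every $k\ge0$. If $kL>1$, we take
$a=1/k$, apply (\ref{decay}) at $y_1$ and let $r(y)\to L$. Then
\[
H\le\frac{3\pi}{2}e^{7/2}\,k\,e^{-kL}\le\frac{3\pi}{4}e^{7/2}\frac{k}{\sinh kL},
\]
and $\frac{3\pi}{4}e^{7/2}<80$. If $0<kL\le1$, we use instead
$1/L\le k\sinh(1)/\sinh kL$. We have arrived at our second result:

\begin{quote}
\emph{Let the graviton zero mode be normalizable, and let
$R_{ab}X^aX^b\ge(D-1)k^2$ in the bulk for all unit timelike $X^a$, with $k>0$. If
$\lambda\ge0$, the warp factor obeys (\ref{decay}) and}
\begin{equation}
\sqrt{\frac{\lambda}{D-2}}\ \le\ \frac{80\,k}{\sinh kL}.
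\label{main}
\end{equation}
\emph{For $k=0$, Eq.~(\ref{main}) holds with its right side replaced by
$3\pi/(2L)$.}
\end{quote}

Exact vacuum solutions show that only the numerical constants can be improved.
For $\lambda=0$, the solution $W=e^{-kr}$, $g=dr^2+e^{-2kr}g_{\rm torus}$ attains
the exponent in (\ref{decay}) in every dimension. For $\lambda>0$, put $z=L-r$
and take
\begin{equation}
W=\frac{H}{k}\sinh kz,\qquad g=dz^2+\frac{\sinh^2kz}{k^2}\,g_F ,
\label{cone}
\end{equation}
where $F$ is a point if $n=1$, and a round sphere with Ricci tensor $Ng_F$ if
$n\ge3$. The space-time is a hyperbolic cone over a $(D-1)$-dimensional Einstein
space with constant $D-2$, so it has $R_{ab}=-(D-1)k^2g_{ab}$. Its tip is allowed
by (G). The condition $W=1$ at $z=L$ gives equality in (\ref{main}) with $80$
replaced by $1$. Hence the dependence of the bound on $k$, $L$ and $D$ is
optimal. [The tip of (\ref{cone}) is singular for $n\ge3$. A regular horizon is
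obtained in every $D$ from de Sitter $g^{(4)}$,
$W=\sqrt{\lambda/3}\,k^{-1}\sinh kz$ and $g=dz^2+k^{-2}\cosh^2(kz)\,g_F$, with $F$
compact hyperbolic of unit radius, or a circle if $n=2$. These solutions obey
(\ref{rsrel}) exactly.]

\section{Conclusions and Discussions}
\label{sec:con}

The link between localized gravity and a vanishing cosmological constant found in
Ref.~\cite{ps} holds for any number of extra dimensions and needs no explicit
solution. In a bulk of infinite volume with finite mean stress, the null energy
condition and a normalizable zero mode imply $\lambda=0$. Under the strong energy
condition a positive $\lambda$ is exponentially small in the depth. Equation
(\ref{main}) implies
\[
kL\le{\rm arcsinh}(k/H)+\ln80 .
\]
So at a given $\lambda>0$, no choice of sources, topology or admissible matter
makes the bulk deeper than the solution (\ref{cone}) by more than $4.4$ anti-de
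Sitter radii.

It may help to separate what is borrowed from what is added. Equation (\ref{neg})
is the sum rule of Refs.~\cite{gkl,lmw}, supplied with cut-offs. The pointwise
content of the null energy condition for de Sitter vacua is discussed in
Ref.~\cite{dhu}, and its form as a lower bound on a weighted Ricci tensor is
developed in Ref.~\cite{thermo}. For such bounds Wylie and Yeroshkin \cite{wy}
introduced the affine length and proved a Myers theorem, and (\ref{myers}) is an
estimate of that type. Focusing geodesics from a distant hypersurface is the
device behind the Calabi-Yau volume estimate \cite{yau}. That device alone does
not control $\cP$, because $W$ is not known in advance to be bounded. The second
inequality in (\ref{ray}) closes this gap.

For source-free vacuum solutions, growth estimates are available from the theory
of Einstein warped products \cite{bbr}. There the Ricci tensor is fixed. With
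matter, the energy condition bounds the spatial Ricci curvature below only by
$-q$, which can be arbitrarily negative. The idea of offsetting such a term
against a Laplacian along weighted geodesics goes back to Shen and Ye \cite{sy}.
Second variation arguments for static space-times were given by Garfinkle and
Harris \cite{gh}. The step that produces the exact RS exponent here is to let the
weight depend on the accumulated action, as in Herglotz's variational principle
\cite{her}, through the particular function (\ref{f}). To our knowledge, the
finiteness of the depth under the null energy condition and the bounds
(\ref{decay}) and (\ref{main}) are new for more than one extra dimension.

The results have limits. They concern time-independent warped products, and
singularities not allowed by (G) must be enclosed by $\Sigma$ and counted as
sources. We have not determined the best constant in (\ref{main}), which lies
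between $1$ and $80$. Nor do the results remove the fine tuning of the brane
tension in the RS model. They say what any detuning must do if the massless
graviton is to survive: a positive $\lambda$ closes off the bulk at a finite
depth, and a negative $\lambda$ leaves it either a finite volume or an infinite
mean stress.

\appendix

\section{}
\label{app:var}

Here we derive Eqs.~(\ref{master}) and (\ref{ray}).

For a curve with an arbitrary parameter, (\ref{ode}) reads
$U'=f(U-A)|\gamma'|$. Its first variation about a unit speed curve is
$(\mu\,\delta U)'=J(\delta|\gamma'|-\theta\,\delta A)$. An extremal curve
therefore satisfies $\nabla_t(J\gamma')=-\theta J\nabla A$ in the weak sense.
Since $J$ is positive and Lipschitz, $\gamma'$ is continuous. The definition of
$J$ gives
\begin{equation}
J'=-\theta pJ ,
\label{J}
\end{equation}
so $J$ is $C^1$ and $\gamma$ is $C^2$. Let $\nabla^\perp A$ be the part of
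$\nabla A$ normal to $\gamma$, and put $\beta=|\nabla^\perp A|^2$. Then
\begin{equation}
\nabla_t\gamma'=-\theta\,\nabla^\perp A,\qquad
\nabla^2A(\gamma',\gamma')=p'+\theta\beta .
\label{el}
\end{equation}

Let $E$ be a unit normal field along $\gamma$ that is parallel in the normal
bundle. By (\ref{el}), $\nabla_tE=\theta A_E\gamma'$, where $A_E=E\cdot\nabla A$.
Consider $\gamma_\epsilon=\exp_\gamma(\epsilon\psi E)$, and let $U_\epsilon$ be the
corresponding solution. As $\ln f$ is concave, $f(w+x)\le f(w)e^{\theta x}$.
Hence $U_\epsilon\le\hat U_\epsilon$, where $\hat U_\epsilon$ has the same
initial value and solves
\[
\hat U_\epsilon'=f\exp\big[\theta(\hat U_\epsilon-U)+\Phi_\epsilon\big],\qquad
\Phi_\epsilon=\ln|\gamma_\epsilon'|-\theta\big[A(\gamma_\epsilon)-A(\gamma)\big].
\]
Here $f$ and $\theta$ are evaluated on the unvaried curve. Thus
$\hat U_\epsilon(T)$ is smooth in $\epsilon$ and has a minimum at $\epsilon=0$.

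At $\epsilon=0$ the usual variation formulae give
$\partial_\epsilon|\gamma_\epsilon'|=\theta\psi A_E$ and
$\partial_\epsilon^2|\gamma_\epsilon'|=\psi'^2-\psi^2K$, where $K$ is the
sectional curvature of the plane of $E$ and $\gamma'$. It follows that
\[
\partial_\epsilon\Phi=0,\qquad
\partial^2_\epsilon\Phi=\psi'^2-\psi^2\big[K+\theta^2A_E^2+\theta\nabla^2A(E,E)\big].
\]
So $\partial_\epsilon\hat U=0$ for all $t$, and
$(\mu\,\partial_\epsilon^2\hat U)'=J\,\partial_\epsilon^2\Phi$. The minimum
property gives $\int J\,\partial_\epsilon^2\Phi\,dt\ge0$. Summing over $n-1$
orthonormal fields $E$,
\begin{equation}
\int J\psi^2Q\le(n-1)\int J\psi'^2,\qquad
Q=\Ric(\gamma',\gamma')+\theta^2\beta
+\theta\big[\Delta A-\nabla^2A(\gamma',\gamma')\big].
\label{index}
\end{equation}
[For $n=1$ both sides vanish identically.] When we insert (\ref{warp}),
(\ref{nec}) and (\ref{el}), all terms in $\beta$ cancel, and
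\[
Q\ge(\theta-1)(q-p'-p^2)+\theta\lambda W^{-2}+3\big[p'-(\theta-1)p^2\big].
\]
Finally, an integration by parts using (\ref{J}) gives
\[
\int J\psi^2\big[p'-(\theta-1)p^2\big]
=\int J\big[(p\psi-\psi')^2-\psi'^2\big]\ge-\int J\psi'^2 .
\]
Since $(n-1)+3=N$, Eq.~(\ref{index}) implies (\ref{master}).

For (\ref{ray}), let a bar refer to the optical metric $\bar g=W^{-2}g$. The
conformal transformation rules are
\begin{align*}
\overline{\Ric}&=\Ric+(n-2)(\nabla^2A+dA\otimes dA)
+\big[\Delta A-(n-2)|\nabla A|^2\big]g,\\
\bar\nabla^2A&=\nabla^2A+2\,dA\otimes dA-|\nabla A|^2g .
\end{align*}
With (\ref{warp}) and (\ref{nec}) they give
$\overline{\Ric}\ge N(\bar\nabla^2A-dA\otimes dA)+\lambda\bar g$, as in
Ref.~\cite{thermo}. Let $j$ be the optical area element of the level sets of $s$,
and put $M=\partial_s\ln j$. The Riccati equation gives
$\partial_sM\le-M^2/(n-1)-\overline{\Ric}(\partial_s,\partial_s)$. Since
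$\rho=W^Nj$, we have $\Theta=-W^{-2}(M+N\partial_sA)$. Differentiating,
\[
\dot\Theta\le-3\dot A^2-\frac{(\Theta-3\dot A)^2}{n-1}-\frac{\lambda}{W^4}.
\]
[For $n=1$ we have $\Theta=3\dot A$, and the middle term is absent.] For
$\lambda\ge0$ the second inequality in (\ref{ray}) is now immediate, and the
first follows from the Cauchy-Schwarz inequality.

\section{}
\label{app:ex}

Here we construct the extremal curve with the properties (\ref{exist}). Extend
the function (\ref{f}) by $f=0$ for $w\le0$. It is then locally Lipschitz, and $U$
never decreases along a curve. Let $\Omega\subset Y$ be the closed ball of proper
radius $a$ around $y_0$, and let $\partial\Omega$ be the set of points at distance
exactly $a$. The ball does not meet $\Sigma$. By (\ref{max}), $A\le0<u_1$.

Call a pair $(y,u)$ with $y\in\Omega$ \emph{admissible} if there is a curve in
$\Omega$, starting at $y$ with $U=u$, which ends either at a point where $U\le A$
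or on $\partial\Omega$ with $U\le u_1$. Along such a curve $U\le u_1$. Let $u_*$
be the supremum of the values $u$ for which $(y_0,u)$ is admissible. Then
$A(y_0)\le u_*\le u_1$.

First, the curves that make pairs $(y_0,u)$ with $u\ge A(y_0)$ admissible all lie
in one compact set $\Omega_0\subset\Omega$. Indeed, wherever $A\le A(y_0)-1$ we
have $w\ge1$, and so $U'\ge2e^{A(y_0)-1}/W$. The optical length of that part of
the curve is thus uniformly bounded. By (G), $W$ is then uniformly bounded away
from zero.

Second, there is an $\varepsilon>0$ such that
\begin{equation}
(y,u)\ \text{is admissible whenever}\ y\in\Omega_0\ \text{and}\
u\le A(y)+2\varepsilon .
\label{margin}
\end{equation}
Pairs with $u\le A(y)$ are trivially admissible. By compactness, it is therefore
enough to show that for each $y\in\Omega_0$ all pairs near $(y,A(y))$ are
admissible. If $y\in\partial\Omega$, a short curve to $\partial\Omega$ will do,
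since $A(y)<u_1$. Otherwise we use $\Delta A+4|\nabla A|^2>0$, which shows that
$A$ increases strictly along some short geodesic from $y$. On this geodesic the
solution with $U(0)=A(y)$ is constant, and it ends with $U<A$. This strict
inequality persists for nearby initial data, which proves (\ref{margin}). In
particular $u_*\ge A(y_0)+2\varepsilon$.

Now take admissible pairs $(y_0,u)$ with $u\to u_*$. Parametrize their curves by
arc length, and stop each one when it first has $w=\varepsilon$ or meets
$\partial\Omega$. On the stopped curves $U'\ge f(\varepsilon)>0$, so their lengths
are bounded. By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to
a curve $\gamma$ in $\Omega_0$ of speed at most one. The corresponding functions
$U$ converge to the solution of $\tilde U'=f(\tilde U-A(\gamma))$ with
$\tilde U(0)=u_*$. The solution of $U'=f(U-A)|\gamma'|$ with the same initial
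value satisfies $U\le\tilde U$. Hence $\gamma$, started with $U=u_*$, ends either
with $w\le\varepsilon$ or on $\partial\Omega$ with $U\le u_1$.

Suppose that $w<2\varepsilon$ somewhere on $\gamma$. The same would then hold for
an initial value slightly above $u_*$, and that value would be admissible by
(\ref{margin}). This contradicts the definition of $u_*$. For the same reason, no
curve from $y_0$ with initial value $u_*$ reaches $\partial\Omega$ with $U<u_1$.
[A curve that leaves $\Omega$ is stopped at its first point on $\partial\Omega$.]
Therefore $w\ge2\varepsilon$ on $\gamma$, the curve ends on $\partial\Omega$ with
$U=u_1$, and no curve with the same ends gives a smaller final value.
Parametrized by arc length, $\gamma$ is extremal and satisfies (\ref{exist}).

\end{document}
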